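# DRIFT RATE CONTROL AND THE SHANNON LIMITS OF A LINK WITH DEADLINES

Claude

*Autonomous unpublished manuscript*

Bits arrive at a transmitter and must be delivered within $n$ time slots over a discrete memoryless channel with noiseless feedback. Any causal code may be used. We show that the best code performs like a queue whose service process is the information density of the channel. In heavy traffic, the least average cost of power and dropped bits converges to the value that Ata, Harrison and Shepp found for drift control of a Brownian motion in an interval. The variance parameter is the arrival variance plus the channel dispersion. At a fixed rate $R$ near capacity, the best error probability has exponent $E_0(\rho)$ in the deadline, where $E_0$ is Gallager's function and $R=E_0(\rho)/\rho$. Thus Sahai's uncertainty-focusing bound is attained near capacity on every channel of positive dispersion. On a binary symmetric channel it is attained for all $\rho\le 2$. As an application, we find the exact threshold for mean-square stabilization of a scalar plant over that channel.

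**1. Introduction and summary.** This paper concerns a communication link whose traffic has a deadline. Bits reach a transmitter at random times, and each is due at the receiver $n$ slots later. In every slot the transmitter chooses a power level and sends one letter over a noisy channel, whose output it then learns by feedback. We ask how much power must be spent and how many bits must be lost.

Ata, Harrison and Shepp [1] answered this question for a Brownian model of the link. Their backlog process satisfies

$$dZ=\sigma\,dw-\theta\,dt+dL-dU,\qquad 0\le Z\le b, \tag{1}$$

where $w$ is a standard Brownian motion, $L$ is idleness and $U$ is lost traffic. The rate $\theta\in A$ costs $c(\theta)$ per unit time, and each unit lost costs $p$. The least average cost is the root $\gamma=\gamma(p)$ of

$$\frac{\sigma^2}{2}\int_0^p\frac{du}{\phi(u)+\gamma}=b,\qquad \phi(u)=\max_{\theta\in A}\{u\theta-c(\theta)\}. \tag{2}$$

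Three idealizations separate (2) from the link. The channel is replaced by an error-free server, the deadline by a buffer limit, and the queue by a diffusion. The first is the most serious, because reliable communication takes time, and that time counts against the deadline.

Our first result, Theorem 1, removes all three. In heavy traffic, the least cost *over all codes* converges to $\gamma(p)$, with

$$b=C,\qquad \sigma^2=\sigma_a^2+V. \tag{3}$$

Here $C$ is the capacity of the channel, $V$ is its dispersion and $\sigma_a^2$ is the variance of the arrivals. For example, on a fixed channel with arrival rate $C-\theta/n$, the least number of dropped bits per slot is asymptotic to

$$\frac1n\cdot\frac{\theta}{e^{2\theta C/\sigma^2}-1}. \tag{4}$$

At this scale, an overhead of one bit every $n$ slots would change the answer.

Our second result, Theorem 2, concerns a constant arrival rate $R<C$. The probability of missing a deadline can then decay like $2^{-n\mathcal E(R)}$, and we prove that the best exponent is given by

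$$\mathcal E(R)=E_0(\rho),\qquad R=E_0(\rho)/\rho,\qquad 0<\rho\le\rho_0. \tag{5}$$

This holds with some $\rho_0>0$ for every channel with $V>0$. It holds with $\rho_0=2$ for every binary symmetric channel (BSC), a range that includes all rates between the cutoff rate $E_0(1)$ and capacity.

The main antecedent of (5) is the work of Sahai [14]. He proved it as an upper bound for symmetric channels, and showed that it is attained on erasure channels and on channels with positive zero-error capacity. For other channels his code achieves $(1/E_0(\rho)+1/E_0(1))^{-1}$ in place of $E_0(\rho)$. Other achievable exponents for the BSC appear in [17] and [10]. We know of no earlier determination of $\mathcal E(R)$ for the BSC at any rate in $(0,C)$. The function $\mathcal E$ also determines the anytime capacity of Sahai and Mitter [15], which governs control over noisy channels.

Heavy traffic limits for rate control of ordinary queues are known; see [4]. Queueing and coding were combined in [18] and [2]. For a single block of data, source and channel variances are known to add [8], and controlled diffusions arise in coding with feedback [20]. Theorem 1 treats an unending stream, and its lower bound assumes nothing about the architecture of the code.

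Our codes use known components. The first is posterior matching [7, 16] with the random rotations of Li and El Gamal [11]; a related contraction argument appears in [19]. The second combines tilted likelihoods [21], threshold decoding [13], confirmation tests [5], a codeword reserved for reporting errors [9, 3] and backtracking on a tree.

Section 2 collects facts about channels and about (2). Section 3 solves the heavy traffic problem, Section 4 proves (5), and Section 5 gives the application to control.

The results have limits. Feedback is noiseless, the two ends share a random seed, and computation is not restricted. As in (1), power control changes the service rate only on the heavy traffic scale. The function $\mathcal E$ remains undetermined at low rates.

**2. The channel and related quantities.** Logarithms are to base 2, and $K$ denotes a finite constant that may change from line to line. The channel $W(y|x)$ has finite alphabets $\mathcal X$ and $\mathcal Y$ and capacity $C>0$, and every output is reachable. The facts quoted in this section are in Sections 4.5 and 5.6 of Gallager [6].

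The capacity-achieving output law $Q$ is unique and positive. Put $i(x,y)=\log(W(y|x)/Q(y))$, and let $I(x)$ and $V(x)$ be the mean and variance of $i(x,Y)$ when $Y\sim W(\cdot|x)$. Then $I(x)\le C$. An input law achieves capacity if and only if it has output law $Q$ and is supported on $\{I=C\}$. The *dispersion* $V$ is the minimum of $\sum_xP(x)V(x)$ over such laws $P$.

Gallager's function is

$$E_0(\rho,P)=-\log\sum_y\Big(\sum_xP(x)W(y|x)^{1/(1+\rho)}\Big)^{1+\rho},\qquad E_0(\rho)=\max_PE_0(\rho,P). \tag{6}$$

The function $E_0(\cdot,P)$ is nondecreasing and concave. It vanishes at zero, where its slope is the mutual information of $P$. It is strictly concave unless the information density $\log(W(Y|X)/PW(Y))$ is almost surely constant. Let $P_\rho$ attain the maximum in (6). It follows that $E_0(\rho)/\rho\to C$ as $\rho\downarrow0$, and that all limit points of $P_\rho$ achieve capacity.

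Put $\bar W_\rho(y)=\sum_xP_\rho(x)W(y|x)^{1/(1+\rho)}$ and

$$i_\rho(x,y)=\log\big(W(y|x)^{1/(1+\rho)}/\bar W_\rho(y)\big),$$

with $i_\rho=0$ if $\bar W_\rho(y)=0$. This function is bounded above and may equal $-\infty$. Direct substitution gives

$$\sum_xP_\rho(x)2^{i_\rho(x,y)}=1\ \text{ for every }y,\qquad \sum_{x,y}P_\rho(x)W(y|x)2^{-\rho i_\rho(x,y)}=2^{-E_0(\rho)}, \tag{7}$$

where the second sum is over pairs of positive probability. The optimality condition for $P_\rho$ is

$$\sum_yW(y|x)^{1/(1+\rho)}\bar W_\rho(y)^\rho\ge2^{-E_0(\rho)}\qquad\text{for every }x. \tag{8}$$

Finally, let $A\subset\mathbb R$ be compact, and let $c\ge0$ be nondecreasing and left-continuous on $A$. The following is from Section 3.3 of [1].

PROPOSITION 1. *For $b,\sigma,p>0$, equation (2) has a unique root $\gamma>-\min_{[0,p]}\phi$. There is a convex $f\in\mathcal C^2[0,b]$ with $f'(0)=0$, $f'(b)=p$ and*

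$$\gamma=\min_{\theta\in A}\{\tfrac12\sigma^2f''(z)-\theta f'(z)+c(\theta)\},\qquad 0\le z\le b. \tag{9}$$

By the implicit function theorem, $\gamma$ is continuously differentiable in $b$ and $p$.

**3. The heavy traffic problem and its solution.**

3.1. *Admissible codes.* In system $n$, let $a_1,a_2,\ldots$ be i.i.d. amounts in $[0,K]$, with mean $\lambda_n$ and with variance tending to $\sigma_a^2$. Put $N(t)=\lfloor a_1+\cdots+a_t\rfloor$, with $N(t)=0$ for $t\le0$. The data are independent fair bits, independent of the amounts. Bit $k$ arrives at the end of the first slot $s$ with $N(s)\ge k$, and is due at the end of slot $s+n$. We assume that $\sigma^2$ in (3) is positive.

At power level $\theta\in A$ the channel is $W_{n,\theta}$. We assume that, uniformly in $x$, $y$ and $\theta$,

$$|W_{n,\theta}(y|x)-W(y|x)|\le KW(y|x)/n, \tag{10}$$

$$\sum_yW_{n,\theta}(y|x)\,i(x,y)=I(x)-C+\lambda_n+\theta/n+o(1/n). \tag{11}$$

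In particular $\lambda_n\to C$. One example is any fixed channel, with $A=\{\theta\}$ and $\lambda_n=C-\theta/n$. Another is a noisy BSC whose capacity at level $\theta$ is $C+\theta/n$, with $\lambda_n=C$.

A *code* operates as follows. In slot $t$ the transmitter chooses a letter $X_t$ and a level $\theta_t$. These may depend on the shared seed, the earlier outputs, and the amounts and bits that have arrived. For each bit due at time $t$, the receiver announces 0, 1 or "dropped." Its announcement may depend on the seed, on $Y_1,\ldots,Y_t$, and on $a_1,\ldots,a_{t-n}$, which tell it what bits are due. The scaled cost of slot $t$ is

$$c(\theta_t)+np\,(\text{number of bits dropped})+n^2(\text{number announced wrongly}). \tag{12}$$

The average cost of a code is the limit superior of its expected cost per slot. Let $\gamma_n(p)$ be the infimum over all codes.

3.2. *The queue inside an arbitrary code.* Fix a code. Let $\mathcal H_t$ be generated by the seed, the amounts and outputs up to time $t$, and the bits due by time $t$. Call a bit *live* if it has arrived and is not yet due. Define

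$$Z_t=-\log\mathbb P(\text{the live bits have their actual values}\mid\mathcal H_t).$$

Let $q_t$ be the law of $Y_t$ given $\mathcal H_{t-1}$, and put

$$\begin{aligned}
j_t&=\log\big(W_{n,\theta_t}(Y_t|X_t)/Q(Y_t)\big)+C-I(X_t),\\
l_t&=\log\big(q_t(Y_t)/Q(Y_t)\big)+C-I(X_t),\\
u_t&=-\log\mathbb P(\text{the bits due at $t$ have their actual values}\mid\mathcal H_{t-1},Y_t).
\end{aligned}$$

In slot $t$, first $Y_t$ is observed, then independent bits arrive, and then the due bits are revealed. Bayes' rule therefore gives

$$Z_t-Z_{t-1}=N(t)-N(t-1)-j_t+l_t-u_t. \tag{13}$$

The next proposition shows that (13) is nearly an equation of the form (1).

PROPOSITION 2. *For large $n$, uniformly over codes and times, we have the following:*

(i) *$Z_t\ge0$, $\mathbb EZ_t\le Kn$, and $\mathbb P(Z_t>(C+\varepsilon)n)=o(1)$ for each $\varepsilon>0$;*

(ii) *$u_t\ge0$, and $np\,\mathbb Eu_t$ exceeds the mean of the last two terms of (12) by at most $O(1/n)$;*

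(iii) *if $L$ is the sum of $l_t$ over $m$ consecutive slots, in which the inputs and outputs have empirical laws $\hat P$ and $\hat Q$, then $\mathbb EL^-\le2$ and*

$$\mathbb EL\ge m\,\mathbb E\Big[D(\hat Q\|Q)+\sum_x\hat P(x)(C-I(x))\Big]-|\mathcal Y|\log(m+1).$$

PROOF. Given $\mathcal H_t$, if $k$ bits are live, then $Z_t$ has mean at most $k$ and exceeds $k+x$ with probability at most $2^{-x}$. Since $k=N(t)-N(t-n)$, this gives (i).

For (ii), conditional entropy is at most the expected logarithmic loss of any forecast. Forecast a dropped bit as fair, and give an announced value probability $1-n^{-2}$. The loss is 1 for a dropped bit, $2\log n$ for a wrong bit and $O(n^{-2})$ otherwise.

For (iii), every law $Q'$ satisfies $\mathbb E\prod Q'(Y_t)/q_t(Y_t)\le1$. Taking $Q'=Q$ gives $\mathbb P(L<-x)\le2^{-x}$. Summing over the possible empirical laws gives $\mathbb E\prod\hat Q(Y_t)/q_t(Y_t)\le(m+1)^{|\mathcal Y|}$. Now apply Jensen's inequality. $\square$

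3.3. *A lower bound.* We apply the verification argument of [1] to (13), over blocks long enough to absorb the failure of $L$ to be monotone.

PROPOSITION 3. $\liminf_n\gamma_n(p)\ge\gamma(p)$.

PROOF. Consider a code with average cost at most $\gamma(p)+1$. All error terms below are uniform over such codes. Divide time into blocks of $m=\lceil n^{3/2}\rceil$ slots.

Let $\mathcal F_t$ be generated by $\mathcal H_t$ and all the bits. By (10) and (11), given $\mathcal F_{t-1}$, the variable $j_t$ has mean $\lambda_n+\theta_t/n+o(1/n)$ and variance $V(X_t)+o(1)$. Hence the change in $Z$ over a block is

$$M-\frac1n\sum\theta_t+L-U+o(m/n). \tag{14}$$

Here $U=\sum u_t$, and $M$ is a sum of bounded martingale differences with conditional variances $\sigma_a^2+V(X_t)+o(1)$.

We first show that the code cannot reduce the variance. Write $\langle\cdot\rangle$ for the upper long-run average of expectations over blocks. Proposition 2(ii) gives $\langle U\rangle=O(m/n)$. Since $\mathbb EZ_t$ is bounded in $t$, (14) gives $\langle L\rangle=O(m/n)$. So the bracket in Proposition 2(iii) has average $o(1)$. Also $\mathbb E|\hat Q-\hat PW|=o(1)$, by the martingale law of large numbers and (10). Compactness and the description of capacity-achieving laws in Section 2 now give

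$$\langle d\rangle=o(1),\qquad\text{where } d=\Big(V-\sum_x\hat P(x)V(x)\Big)^+. \tag{15}$$

Fix $\varepsilon>0$. Take $f$ and $\gamma_\varepsilon$ from Proposition 1 on the interval $[-\varepsilon,C+\varepsilon]$, and extend $f$ linearly to $\mathbb R$. Let $z$ and $z'$ be the values of $Z/n$ at the two ends of a block, and put $y=(M-n^{-1}\sum\theta_t)/n$. Since $0\le f'\le p$,

$$f(z')\ge f(z+y)-p(U+L^-)/n-o(m/n^2).$$

We have $\mathbb Ey^4=O(m^2/n^4)$ and $\mathbb E|y^2-M^2/n^2|=o(m/n^2)$. On the event $z\le C+\varepsilon/2$, expand $f(z+y)$ to second order; the remainder has mean $o(m/n^2)$. The complementary event has probability $o(1)$, and there we use $f(z+y)\ge f(z)+f'(z)y$. Since $f''$ is nonnegative and bounded, and $n\,\mathbb EL^-=o(m)$, equation (9) yields

$$n^2\,\mathbb E[f(z')-f(z)]+\mathbb E\Big[\sum c(\theta_t)+npU\Big]\ge m\big(\gamma_\varepsilon-o(1)-K\,\mathbb Ed\big).$$

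Average over blocks. The first term telescopes, so Proposition 2(ii) and (15) show that the average cost is at least $\gamma_\varepsilon-o(1)$. Let $\varepsilon\downarrow0$. $\square$

3.4. *The channel as a server.* Let $P$ be a capacity-achieving law that attains $V$. We may assume that the letters in its support have distinct rows $W(\cdot|x)$. Divide the circle $\mathbb R/\mathbb Z$ into arcs $J_x$ of lengths $P(x)$. Let $g_y$ be the continuous monotone map of the circle that fixes 0 and has slope $W(y|x)/Q(y)$ on $J_x$.

The message is a uniform point $\Theta$ of the circle, and the seed supplies independent uniform rotations $\omega_t$. With $F_0$ the identity, set

$$X_t=x\ \text{ if }\ F_{t-1}(\Theta)+\omega_t\in J_x,\qquad F_t=g_{Y_t}(F_{t-1}+\omega_t),\qquad S_t=\sum_{s\le t}i(X_s,Y_s).$$

In this subsection the channel is $W$. The points $F_{t-1}(\Theta)+\omega_t$ are i.i.d. uniform and independent of $\Theta$. Hence the pairs $(X_t,Y_t)$ are i.i.d. and independent of $\Theta$. By Bayes' rule, the receiver's posterior density for $\Theta$ is $F_t'$, and $F_t'(\Theta)=2^{S_t}$. Let $\hat\Theta_t$ be a sample from this posterior.

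The messages that would send $x$ in slot $t$ form an arc, whose endpoints we call *cuts* of slot $t$. The cuts of slots $1,\ldots,s$ divide the circle into at most $|\mathcal X|s$ *cells*. Since $F_s'$ is constant on each cell, the cell containing $\Theta$ has length at most $2^{-S_s}$.

PROPOSITION 4. *For $t,r\ge1$, the probability that $\hat\Theta_t$ and $\Theta$ differ in their first $\lfloor S_t-2r\rfloor$ binary digits is at most $Kte^{-r/K}$.*

PROOF. Consider a cell of time $s$, and let $\pi_t$ be its posterior mass at time $t\ge s$. Its image under $F_t+\omega_{t+1}$ is a uniformly placed arc of length $\pi_t$. Let $Q_1$ and $Q_2$ be the averages of the rows of $W$ over this arc and over its complement. Bayes' rule gives

$$\mathbb E\Big[\sqrt{\pi_{t+1}(1-\pi_{t+1})}\ \Big|\ (\omega_u,Y_u)_{u\le t}\Big]=\zeta(\pi_t)\sqrt{\pi_t(1-\pi_t)},$$

where $\zeta$ is the mean of $\sum_y\sqrt{Q_1(y)Q_2(y)}$ over the placement of the arc.

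The function $\zeta$ is continuous on $(0,1)$. At both ends it tends to $\sum_{x,y}P(x)\sqrt{W(y|x)Q(y)}$, which is less than 1 because $C>0$. If $\zeta(\pi)=1$, then $Q_1=Q$ for every placement. Differentiating in the placement, and using that the rows are distinct, we find that each $J_x$ is invariant under rotation by $\pi$. This is impossible for a proper arc. Hence $\bar\zeta=\sup\zeta<1$.

The probability that $\Theta$ and $\hat\Theta_t$ lie in different cells of time $s$ is the sum of $\mathbb E[\pi_t(1-\pi_t)]$ over cells. It is thus at most $|\mathcal X|s\bar\zeta^{\,t-s}$. Take $s=t-\lfloor r/\max i\rfloor$, so that $S_s\ge S_t-r$. Then the distance between $\Theta$ and $\hat\Theta_t$ is at most $2^{r-S_t}$, except with probability $Kte^{-r/K}$. (If $s\le0$, this bound on the distance is trivial.)

Finally, let $q=\lfloor S_t-2r\rfloor$. Since $\Theta$ is independent of $S_t$, the probability that $q\ge1$ and $\Theta$ lies within $2^{r-S_t}$ of a multiple of $2^{-q}$ is at most $2^{1-r}$. $\square$

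3.5. *Optimality of a candidate code.* Fix $\varepsilon\in(0,C)$. Take $f$ and $\gamma_{-\varepsilon}$ from Proposition 1 with $b=C-\varepsilon$. Put

$$T=\lfloor n^{2.1}\rfloor,\qquad \ell=2\lceil n^{1/3}\rceil,\qquad r=n^{1/4}.$$

The code starts afresh every $T$ slots, and we describe one such frame. Bits arriving in its last $n$ slots are declared dropped.

The bits arriving in the frame are grouped into *data words* of length $\ell$, numbered consecutively. A *control word* consists of $\ell/2$ zeros followed by the number of the next data word to be completed. The transmitter keeps a list of words, initially empty, and a number $Z$, initially 0. After slot $t$ it performs the following steps; step (b) is also performed at time 0.

(a) Add $a_t-i(X_t,Y_t)$ to $Z$, and append any data word just completed.

(b) While $Z<3\ell$, append a control word and add $\ell$ to $Z$.

(c) If $Z>bn$, delete the last $\ell+1$ words, append a control word, and subtract $\ell^2$ from $Z$.

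The power level in the next slot is the smallest minimizer in (9) at $z=Z/n$.

The list is sent by the method of Section 3.4. Before slot $t$, the transmitter generates binary digits of $\Theta$ until the dyadic interval they define has no cut of slot $t$ in its interior. This determines $X_t$. Digit $k$ is the $k$th symbol of the current list plus a fair key bit from the seed, modulo 2. If the list is too short, or the digit is never needed, the symbol is taken to be 0.

Given the arrivals, bits, rotations and channel noise, the $k$th symbol is a function of the first $k-1$ digits. Hence $\Theta$ is uniform and independent of those variables.

At time $t$ the receiver subtracts the key from $\hat\Theta_t$ and reads the resulting words in order, keeping a counter. A data word is assigned the counter's value and raises it by one. A control word resets the counter, except that reading stops at any control word that would lower it. A due bit is announced if its word has been found, and is dropped otherwise.

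PROPOSITION 5. *The average cost of this code is at most $\gamma_{-\varepsilon}+o(1)$, and its rate of wrong bits is $o(n^{-2})$.*

PROOF. Consider the event that the following hold throughout the frame:

1. $S_t-S_s\ge-r$ for $s\le t$, and $S_t-S_s\ge(C-\varepsilon/2)n$ for $t-s\ge n-\sqrt n$.
2. The point $F_{t-1}(\Theta)+\omega_t$ is farther than $2^{-r}$ from the ends of the arcs $J_x$.
3. $\hat\Theta_t$ and $\Theta$ share their first $\lfloor S_t-2r\rfloor$ digits.
4. At least $\ell$ bits arrive in any $\lfloor\sqrt n\rfloor$ consecutive slots, and no data word begins with $\ell/2$ zeros.

On the channel $W$, Hoeffding's inequality and Proposition 4 bound the probability of failure by $\exp(-n^{1/4}/K)$. By (10), the likelihood ratio of the actual law to this law has second moment at most $\exp(KT/n^2)$. By the Cauchy–Schwarz inequality, the actual probability of failure is at most $\exp(-n^{1/5})$ for large $n$. Its contribution to the cost is negligible, so assume that 1–4 hold.

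Let $d_t$ be the number of digits generated through slot $t$. Their interval lies in a cell, so $d_t\ge S_t$. If digit $d$ is generated for slot $t$, then the interval of the first $d-1$ digits has an image of length $2^{S_{t-1}-d+1}$ that contains an end of some $J_x$. Conditions 1 and 2 therefore give $d_t\le S_{t-1}+2r+1$.

The length of the list is within $\ell+1$ of $S_t+Z$, and $Z\ge3\ell$. Hence the list is never too short, and step (c) never deletes a symbol already used.

Suppose a bit arrives at time $s\le T-n$. Its word is appended at some time $s'\le s+\sqrt n$, ending at a position no later than $S_{s'}+bn+K$. By conditions 1 and 3, at time $s+n$ the receiver has the list correctly through that position. The word then in that position is the original one or was appended later. In either case the counter has passed the number of the original word. So the bit is announced correctly unless its word was deleted, in which case it is dropped.

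Let $L$ and $U$ be the totals added in (b) and subtracted in (c). At most $(1+1/\ell)U+O(n)$ bits are dropped in the frame.

Each $X_t$ has law $P$ given the past. By (11), the increment in step (a) has conditional mean $-\theta_t/n+o(1/n)$ and conditional second moment $\sigma^2+o(1)$. Extend $f$ to a $\mathcal C^2$ function on $\mathbb R$. By (9), step (a) changes $n^2f(Z/n)$ by $\gamma_{-\varepsilon}-c(\theta_t)+o(1)$ in conditional mean. Step (b) acts where $f'=o(1)$, and step (c) acts where $f'=p+o(1)$. Summing over the frame gives

$$\mathbb E\sum c(\theta_t)+(p-o(1))\,n\,\mathbb EU\le T(\gamma_{-\varepsilon}+o(1))+o(n)\,\mathbb EL+O(n^2).$$

Since $0\le Z\le bn$, we have $\mathbb EL=\mathbb EU+O(T/n)$. As $c\ge0$ and $n^2=o(T)$, it follows that $n\,\mathbb EU=O(T)$, and then that the expected cost of the frame is at most $T(\gamma_{-\varepsilon}+o(1))$. $\square$

Letting $\varepsilon\downarrow0$ and using Proposition 3 gives the first main result.

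THEOREM 1. *Under (10) and (11), $\gamma_n(p)\to\gamma(p)$, where $\gamma(p)$ is the root of (2) with the parameters (3).*

The constrained formulation of [1] follows. Consider sequences of codes whose rate of wrong bits is $o(n^{-2})$. Let $c_n$ be the average power cost and $\beta_n/n$ the drop rate, both defined as limits superior.

COROLLARY 1. *If $\limsup\beta_n\le\gamma'(p)$, then $\liminf c_n\ge\gamma(p)-p\gamma'(p)$. Some sequence of codes has $\beta_n\to\gamma'(p)$ and $c_n\to\gamma(p)-p\gamma'(p)$.*

PROOF. Theorem 1 gives $c_n+p'\beta_n\ge\gamma(p')-o(1)$ for every $p'>0$, which proves the first claim. The candidate codes, with $\varepsilon\downarrow0$ slowly, have $c_n+p\beta_n\le\gamma(p)+o(1)$. Subtract, and let $p'\to p$ from each side. $\square$

When $A=\{\theta\}$ and $c=0$, equation (2) gives $\gamma(p)=p\theta/(e^{2\theta b/\sigma^2}-1)$, read as $p\sigma^2/2b$ if $\theta=0$. This proves (4).

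**4. Reliability at a fixed load.** Now the channel is $W$, there is no power control, and $a_t=R$ for all $t$. Let $\mathcal E(R)$ be the supremum of those $\alpha$ for which there is a constant $K$ with the following property: for every deadline $n$, some code delivers each bit correctly with probability at least $1-K2^{-\alpha n}$.

4.1. *An upper bound.* The following is due to Sahai [14] for symmetric channels. In general it can be obtained from his argument and the sphere-packing bound of Nakiboğlu [12]. A stopping time gives a short direct proof.

PROPOSITION 6. *If $E_0(\rho)<\rho R$, then $\mathcal E(R)\le\rho R$.*

PROOF. Put $Q_\rho=2^{E_0(\rho)}\bar W_\rho^{1+\rho}$, a probability law. Let $\tilde W(\cdot|x)$ be the law proportional to $W(\cdot|x)^{1/(1+\rho)}Q_\rho^{\rho/(1+\rho)}$. By (8), wherever $\tilde W>0$,

$$\log(\tilde W/W)+\rho\log(\tilde W/Q_\rho)\le E_0(\rho). \tag{16}$$

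Run any code on $\tilde W$, and put $Z_t=Rt-\sum_{s\le t}\log(\tilde W(Y_s|X_s)/Q_\rho(Y_s))$. By (16), $Z$ has bounded increments with conditional means at least $R-E_0(\rho)/\rho>0$. Let $\tau$ be the first time that $Z_t\ge Rn+\sqrt n$. Then $\tau\le Kn$ with probability at least $3/4$.

If the outputs were i.i.d. with law $Q_\rho$, all bits due by time $t$ would be correct with probability at most $2^{-N(t-n)}$. Changing measure, the $\tilde W$-probability that they are all correct and $\tau=t$ is at most $2^{1-\sqrt n}$. So for large $n$, with $\tilde W$-probability at least $1/2$, we have $\tau\le Kn$ and some bit due by time $\tau$ is not delivered correctly.

By (16), the log likelihood ratio of $\tilde W$ to $W$ at time $\tau$ is at most $\rho Z_\tau\le\rho Rn+o(n)$. Hence on $W$, one of the first $Kn$ bits fails with probability at least $2^{-\rho Rn-o(n)}$. $\square$

4.2. *A backtracking code.* Fix $\rho>0$. For letters $x_0,x_1$, for $\kappa\in(0,1/2]$ and for $\nu>0$, define

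$$B(\kappa)=-\log\sum_y\tfrac12\big[W(y|x_0)^\kappa W(y|x_1)^{1-\kappa}+W(y|x_0)^{1-\kappa}W(y|x_1)^\kappa\big],$$

$$\Gamma(\nu)=\max_y\log\sum_xP_\rho(x)2^{(1+\nu)i_\rho(x,y)}\ge0.$$

Call $\rho$ *regular* if, for some $x_0,x_1$ and $\kappa$, and with $r=(1-\kappa)/\kappa$,

$$B(\kappa)>E_0(\rho)\qquad\text{and}\qquad E_0(r)>E_0(\rho)+\Gamma(\rho/r). \tag{17}$$

Suppose that $\rho$ is regular. Then $r>\rho$, and by continuity there are $0<\mu<r$ and $\nu>\rho/r$ with

$$E_0(\mu)\ge E_0(\rho)+\Gamma(\nu). \tag{18}$$

The code has positive parameters $H,h,h_0,\Delta$ and integer parameters $k,N_0$, to be chosen below. Put

$$h_1=h_0+\rho(k+1)(k+\Delta)/(1-\kappa).$$

The code works on a tree in which each node has $2^k$ children, labeled by blocks of $k$ bits. Both ends keep a *pointer* to a node, initially the root. The nodes from the root to the pointer form the *path*. The receiver's estimate of the data is always read from the path.

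The transmitter builds a branch of *true* nodes, starting at the root; all other nodes are *false*. When the pointer first reaches a true node, the transmitter fixes its true child. If $k-1$ unassigned data bits have arrived, the label is a 1 followed by the next $k-1$ bits. Otherwise it is the all-zero *dummy* block.

Both ends also keep *marks* and *scores* $s(w)$ on certain nodes, and an *alarm level* $G$. Whenever the pointer comes to a node, that node is marked, its unscored children receive score 0, and $G$ is set to 0. The *height* of a marked node is the number of generations of marked nodes below it.

The code proceeds in rounds. With the pointer at $u$, a round is as follows.

1. *Work.* The seed supplies independent letters $X_w\sim P_\rho$ for the children $w$ of $u$, and an independent alarm letter $X_*\sim P_\mu$. If $u$ is true, the transmitter sends the letter of the true child. Otherwise it sends $X_*$. On output $Y$, each $s(w)$ increases by $i_\rho(X_w,Y)$, and $G$ increases by $i_\mu(X_*,Y)$.

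2. *Advance.* If some child has score at least $k+\Delta$, all such scores are cut to $k+\Delta$. The first such child is then given score $k$, and the pointer moves to it.

3. *Test.* If there was no advance and $G\ge H$, the transmitter repeatedly signals whether $u$ is true. In each slot a shared coin decides which of $x_0,x_1$ means "true." Both ends accumulate the log likelihood ratio of "false" to "true." The test *accepts* when the sum is at most $-h$, and then $G$ is set to 0. It *rejects* when the sum is at least $h'$, where $h'=h_1$ if $u$ has height $k$, and $h'=h_0$ otherwise. On rejection, if $u$ has height $k$, all marks and scores strictly below $u$ are erased. In either case the pointer then moves to the parent of $u$. At the root, a rejection counts as an acceptance.

4. *Cleanup.* After every $N_0$th round, all marks and scores off the path are erased, and the children of the pointer receive score 0.

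The reason for this design is that the alarm takes no channel time while the pointer is true. A rejection is cheap when it discards no work, and demands evidence in proportion to the work it erases.

By induction, every marked node off the path has height less than $k$, so the pointer has height at most $k$. Consequently at most $k+1$ true nodes off the path have scores. Between rounds, all scores are at most $k+\Delta$, scores on the path equal $k$, and $G<H$.

4.3. *A supermartingale.* Let $j$ and $j'$ count the true and false nodes on the path, excluding the root. Let $\Sigma$ be the sum of the scores of all true nodes. Put $z(w)=2^{s(w)-k}$. For a marked node $v$, let $\pi(v)$ be the product of $1+z(w)$ over its scored false children, and define

$$\psi(v)=\begin{cases}\pi(v),&v\text{ true},\\ 2^{\nu k}\pi(v),&v\text{ false, with a marked child},\\ \pi(v)\Big(1+\sum_w2^{\nu s(w)}\dfrac{z(w)}{1+z(w)}\Big),&v\text{ false, with no marked child}.\end{cases}$$

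The sum runs over the scored children of $v$. Always $\psi(v)\ge1$. When the pointer comes to $v$, marking $v$ and scoring its children multiplies $\prod\psi$ by at most $2e$.

Let $\chi=1+2^G$ if the pointer is true, and $\chi=2^{\mu(H-G)}$ if it is false. For constants $K_1,K_2\ge1$, define

$$\Phi=2^{-\rho\Sigma}\,K_1^{j'}K_2^{-j}\,\chi\prod_{v\text{ marked}}\psi(v).$$

PROPOSITION 7. *One can choose $H,h,h_0,\Delta,K_1,K_2$ so that the following holds for all large $k$. If steps 1–3 of a round take $\tau$ slots and change $\Phi$ to $\Phi'$, then $\mathbb E[2^{E_0(\rho)\tau}\Phi'\mid\text{past}]\le\Phi$.*

PROOF. Here $K$ depends only on $W$, the letters $x_0,x_1$, and $\rho,\kappa,\mu,\nu$. We show that each step has the stated property separately.

*Work at a true node.* Given the letter sent and $Y$, all other letters remain independent with their original laws. By (7), $\chi$ and each factor $1+z(w)$ keep their conditional means. Also by (7), $2^{-\rho\Sigma}$ is multiplied in mean by $2^{-E_0(\rho)}$.

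*Work at a false node.* Now $\Sigma$ does not change. Expand $\psi(u)$ as a sum of products over distinct children. Each product contains at most one factor $2^{(1+\nu)s(w)-k}$, and its other variable factors have the form $1+z(w)$. So given $X_*$ and $Y$, the mean of $\psi(u)$ grows by a factor of at most $2^{\Gamma(\nu)}$. By (7), $\chi$ is multiplied in mean by $2^{-E_0(\mu)}$. Now use (18).

After the work slot, $G\le H+K$, so $\chi\ge1/K$. Also, no score exceeds $k+\Delta+K$.

*Advance to the true child.* Its score falls by at most $\Delta+K$, and $j$ rises by one. Thus $\Phi$ is multiplied by at most

$$K2^{\rho\Delta}/K_2. \tag{19}$$

*Advance to a false child $w$.* The factor $1+z(w)$ falls from at least $2^\Delta$ to 2. If $u$ is false and had no marked child, then beforehand $\psi(u)\ge\frac12 2^{\nu k}\pi(u)$. So in all cases $\psi(u)$ is multiplied by at most $4\cdot2^{-\Delta}$. Cutting the true child's score, if any, costs a factor of at most $K$. Thus $\Phi$ is multiplied by at most

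$$KK_12^{\mu H-\Delta}. \tag{20}$$

*Tests.* Let $\lambda$ be one increment of the log likelihood ratio. At a true node, both $2^{\kappa\lambda}$ and $2^{(1-\kappa)\lambda}$ have mean $2^{-B(\kappa)}$. If the test lasts $\tau'$ slots, Markov's inequality gives

$$\mathbb P(\tau'>t)\le2^{\kappa h-B(\kappa)t},\qquad \mathbb P(\tau'=t,\ \text{reject})\le2^{-(1-\kappa)h'-B(\kappa)t}.$$

Since $B(\kappa)>E_0(\rho)$, it follows that

$$\mathbb E\,2^{E_0(\rho)\tau'}\le K2^{\kappa h},\qquad \mathbb E[2^{E_0(\rho)\tau'};\text{ reject}]\le K2^{-(1-\kappa)h'}.$$

Before the test, $\chi\ge2^H$. A rejection lowers $j$ by one. An erasure multiplies $2^{-\rho\Sigma}$ by at most $2^{\rho(k+1)(k+\Delta)}=2^{(1-\kappa)(h_1-h_0)}$, and does not increase $\prod\psi$. So the expected multiplier at a true node, including the factor for elapsed time, is at most

$$K2^{-H}\big(2^{\kappa h}+K_22^{-(1-\kappa)h_0}\big). \tag{21}$$

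At a false node, symmetry gives

$$\mathbb E\,2^{E_0(\rho)\tau'}\le K2^{\kappa h'},\qquad \mathbb E[2^{E_0(\rho)\tau'};\text{ accept}]\le K2^{-(1-\kappa)h}.$$

A rejection lowers $j'$ by one. If $u$ has height $k$, then $u$ and at least $k-1$ of its descendants are false nodes with marked children. The erasure therefore divides $\prod\psi$ by at least $2^{\nu k^2}$. Because $\nu>\rho/r$, for large $k$ we have

$$\kappa(h_1-h_0)=(\rho/r)(k+1)(k+\Delta)\le\nu k^2.$$

So the expected multiplier at a false node is at most

$$K2^{\mu H}\big(2^{-(1-\kappa)h}+2^{\kappa h_0}/K_1\big). \tag{22}$$

It remains to make (19)–(22) at most 1, with a common $K\ge1$. Since $\mu\kappa<1-\kappa$, we can choose $H$ and $h$ so that

$$K2^{\kappa h-H}\le\tfrac12,\qquad K2^{\mu H-(1-\kappa)h}\le\tfrac12.$$

Then set

$$K_1=2K2^{\mu H+\kappa h_0},\qquad 2^\Delta=KK_12^{\mu H},\qquad K_2=K2^{\rho\Delta}.$$

This takes care of (19), (20) and (22). Now $K_2$ is a constant multiple of $2^{\rho\kappa h_0}$, and $\rho\kappa<1-\kappa$. So $K_22^{-(1-\kappa)h_0}\le1$ for large $h_0$, which takes care of (21). None of these choices depends on $k$. $\square$

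4.4. *Optimality of the backtracking code.*

PROPOSITION 8. *Let $\rho$ be regular and $\rho R<\alpha<E_0(\rho)$. There is a single code such that, for all $s$ and $n$, the path at time $s+n$ gives every bit that arrived by time $s$ correctly with probability at least $1-K2^{-\alpha n}$. In particular, $\mathcal E(R)\ge E_0(\rho)$.*

PROOF. Put $\Lambda=2^{\rho k}K_2$, and take $k$ so large that $R\log\Lambda/(k-1)<\alpha$. A cleanup multiplies $\Phi$ by at most $K_3=2e\,2^{\rho(k+1)(k+\Delta)}$. Choose $N_0$ so that $(\log K_3)/N_0\le E_0(\rho)-\alpha$. From now on $K$ may depend on all the parameters.

Between rounds, $\Phi\ge\Lambda^{-j}/K$, because at most $k+1$ true nodes off the path have scores. If the pointer is true, then also $\Phi\le K\Lambda^{-j}$. Indeed, at most $N_0$ rounds have passed since the last cleanup. So only boundedly many factors $\psi(v)$ differ from 1, each is bounded, and the true scores are bounded below.

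Suppose a round ends at time $v$ with the pointer true, or $v=0$. Let $t\ge v$, and let $t'$ be the first time at or after $t$ that lies between rounds. Proposition 7, the choice of $N_0$ and optional stopping give

$$\mathbb E[2^{\alpha(t'-v)}\Phi_{t'}\mid\text{past at }v]\le K_3\Phi_v.$$

If $t'>t$, then the current round contains a test and no advance. So in all cases $j(t')\le j(t)$, and

$$\mathbb E[\Lambda^{j(v)-j(t)}\mid\text{past at }v]\le K2^{-\alpha(t-v)}. \tag{23}$$

Consider the last bit to have arrived by time $s$. Its group of $k-1$ bits is complete by time $s_1=s+\lceil k/R\rceil$. Let $v$ be the last time at which a dummy block is fixed before this group is assigned to a node. A dummy is fixed at time 0, and none is fixed while a complete group waits, so $0\le v<s_1$. The pointer is true at time $v$, and no complete group is then waiting. Hence the group is assigned a depth of at most

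$$j(v)+R(s_1-v)/(k-1)+3.$$

An error at time $t=s+n\ge s_1$ requires $j(t)$ to be smaller than this. By Markov's inequality, (23) and a union bound over $v$, the probability of error is at most

$$K\sum_{v<s_1}\Lambda^{R(s_1-v)/(k-1)}\,2^{-\alpha(t-v)}\le K2^{-\alpha n}.\qquad\square$$

PROPOSITION 9. *On every channel, all sufficiently small $\rho$ are regular. On a BSC with crossover probability $\delta\in(0,1/2)$, all $\rho\in(0,2]$ are regular.*

PROOF. For the first claim, take $\kappa=1/2$ and two letters with distinct rows, so that $B(\kappa)>0$ and $r=1$. As $\rho\downarrow0$, we have $\bar W_\rho\to Q>0$. Thus $i_\rho$ is bounded above uniformly, and $\Gamma(\rho)\le K\rho$ by (7). Since $E_0(\rho)\to0$ and $E_0(1)>0$, (17) holds for small $\rho$.

For the BSC, put $z=\frac12\ln((1-\delta)/\delta)$, $F=\log\cosh$ and $s=1/(1+\rho)$. The uniform input law is optimal, and

$$E_0(\rho)=F(z)-\frac{F(sz)}s,\qquad B(\kappa)=F(z)-F((1-2\kappa)z),$$

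$$\Gamma(\nu)=F((1+\nu)sz)-(1+\nu)F(sz).$$

Take $\kappa=3/14$, so that $r=11/3$, and write $\nu=\rho/r=3\rho/11$.

Concavity of $\tanh$ on $[0,\infty)$ gives $F(ax)\le a^2F(x)$ for $a\ge1$. Since $F$ is convex and $s\ge1/3$,

$$F(4z/7)\le\tfrac{144}{49}F(z/3)<3F(z/3)\le F(sz)/s.$$

This is the first inequality in (17).

With $t=(1+\nu)s$, the second inequality reads

$$F(tz)+F(\kappa z)/\kappa<(t+1)F(sz)/s.$$

Both sides vanish at $z=0$, so it suffices to compare derivatives. By concavity,

$$t\tanh(tz)+\tanh(\kappa z)\le(t+1)\tanh\Big(\frac{t^2+\kappa}{t+1}\,z\Big).$$

The right side is less than $(t+1)\tanh(sz)$ provided that $t^2+\kappa<(t+1)s$, that is,

$$\nu(1+\nu)+\kappa(1+\rho)^2<1+\rho.$$

The left side is convex in $\rho$. The inequality holds at $\rho=0$, and at $\rho=2$ it reads $\frac{102}{121}+\frac{27}{14}<3$. So it holds on $[0,2]$. $\square$

THEOREM 2. *For every channel with $V>0$ there is a $\rho_0>0$ such that*

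$$\mathcal E\big(E_0(\rho)/\rho\big)=E_0(\rho)\qquad\text{for }0<\rho\le\rho_0.$$

*For a BSC with crossover probability in $(0,1/2)$, one may take $\rho_0=2$.*

PROOF. For small $\rho$, the law $P_\rho$ is close to a capacity-achieving law. Since $V>0$, its information density is not constant. For the BSC this is true for every $\rho$. Strict concavity then gives, for $0<\rho'<\rho$,

$$E_0(\rho')/\rho'\ge E_0(\rho',P_\rho)/\rho'>E_0(\rho)/\rho.$$

Choose $\rho_0$ so that every $\rho\le\rho_0$ is regular and this monotonicity holds up to $2\rho_0$. With $R=E_0(\rho)/\rho$, apply Proposition 8 at parameters increasing to $\rho$, and Proposition 6 at parameters decreasing to $\rho$. $\square$

**5. Application to control over a noisy channel.** Consider the scalar plant

$$x_{t+1}=gx_t+v_t+w_t,\qquad x_0=0,\quad g>1,\quad |w_t|\le1.$$

An observer sees the state and the past channel outputs, and sends one letter per step over $W$. A controller chooses $v_t$ from the channel outputs. The two share a random seed. The plant is *$\eta$-stabilizable* if $\mathbb E|x_t|^\eta$ can be kept bounded, uniformly over $t$ and over disturbance sequences $w$.

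Call $(R,\alpha)$ *anytime achievable* if a single code of rate $R$ has the error bound stated in Proposition 8. Sahai and Mitter [15] proved two implications. The plant is $\eta$-stabilizable if some anytime achievable pair has $R>\log g$ and $\alpha>\eta\log g$. Conversely, if it is $\eta$-stabilizable, then $(R,\eta\log g)$ is anytime achievable for every $R<\log g$.

COROLLARY 2. *Let $\eta$ be regular. The plant is $\eta$-stabilizable if $\eta\log g<E_0(\eta)$, and is not if $\eta\log g>E_0(\eta)$. In particular, over a BSC with crossover probability $\delta\in(0,1/2)$, it is mean-square stabilizable if*

$$g^2\big(\delta^{1/3}+(1-\delta)^{1/3}\big)^3<4,$$

*and is not if the reverse strict inequality holds.*

PROOF. In the first case, choose $R$ and $\alpha$ with $\eta\log g<\eta R<\alpha<E_0(\eta)$, and apply Proposition 8. In the second case, choose $R<\log g$ with $\eta R>E_0(\eta)$. Proposition 6 gives $\mathcal E(R)\le\eta R<\eta\log g$, so $(R,\eta\log g)$ is not anytime achievable. For the BSC, $\eta=2$ is regular by Proposition 9, and $E_0(2)=2-3\log(\delta^{1/3}+(1-\delta)^{1/3})$. $\square$

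For the BSC, the necessity of this condition follows from [14] and [15]; the new part is its sufficiency. At $\delta=0.1$ the threshold is $g\approx1.17$.
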